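\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bdy}{\partial}
\newcommand{\co}{\colon}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IH}{\mathcal{IH}}
\newcommand{\Tor}{\mathcal{I}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Bands}{\mathcal{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Definite cobordisms between homology cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K20, Secondary 57K31, 57R90}

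\begin{abstract}
We show that every homology cylinder over a surface of genus at least two can be turned into a mapping cylinder by $(-1)$-surgeries on null-homologous knots. This fails in genus one. As an application, we settle the ordered form of Morita's problem on the central extension of the group of homology cylinders by the homology cobordism group of homology spheres: in genus at least two, no splitting is compatible with definite cobordisms, and no invariant of Fr{\o}yshov type extends to a monotone homomorphism. We also construct a gluing map which raises the Heegaard Floer correction term for every embedding of the surface in every homology sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

At the end of the 1990s, Goussarov and Habiro introduced homology cylinders as a tool for studying finite type invariants of $3$-manifolds~\cite{Goussarov,Habiro}. Soon afterwards, Garoufalidis and Levine observed that homology cylinders over a genus $g$ surface $\Sigma$ with one boundary component form a group $\HC_g$ up to smooth homology cobordism~\cite{GL,Levine}. This group contains the mapping class group $\Mod_g$ of $\Sigma$, and its center contains the homology cobordism group $\Theta$ of integral homology $3$-spheres.

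In 2006, Morita asked for the Euler class of the resulting central extension~\cite{Morita}
\begin{equation}\label{eq:extension}
0\longrightarrow\Theta\longrightarrow\HC_g\longrightarrow\HC_g/\Theta\longrightarrow 1.
\end{equation}
A homomorphism $\Theta\to\RR$ kills the Euler class exactly when it extends to $\HC_g$. Since then, Cha--Friedl--Kim and Massuyeau--Sakasai have found many homomorphisms from $\HC_g$ to abelian groups~\cite{CFK,MS}, and Cochran--Harvey--Horn have found quasimorphisms on subgroups of $\HC_g$~\cite{CHH:cocycles}. These are built from Reidemeister torsion, nilpotent quotients and twisted signatures, and they do not see $\Theta$. The basic homomorphisms which do see $\Theta$ are Fr{\o}yshov's instanton and monopole invariants~\cite{Froyshov02,Froyshov10} and Ozsv\'ath--Szab\'o's correction term $d$~\cite{OS}. Their characteristic property is that they are monotone under definite cobordisms. In this paper we answer Morita's question for homomorphisms with this property.

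Given homology cylinders $M$ and $M'$, write
\[
M\leq M'
\]
if $M'$ is obtained from $M$ by a finite sequence of $(-1)$-surgeries on null-homologous knots. The trace of these surgeries is a negative definite cobordism. Use the same notation for homology spheres. Call a real-valued homomorphism $\phi$ on $\Theta$, or on a subgroup of $\HC_g$, \emph{monotone} if $\phi(M)\leq\phi(M')$ whenever $M\leq M'$ and both lie in its domain. With suitable signs, the three invariants above are monotone. We have deliberately used only the simplest definite cobordisms. This makes monotonicity a weaker hypothesis, and so makes our results stronger.

Our main result, Theorem~\ref{thm:sandwich}, is that for $g\geq 2$ every homology cylinder $M$ satisfies
\begin{equation}\label{eq:sandwich}
f_-\leq M\leq f_+\qquad\text{for some }f_-,f_+\in\Mod_g.
\end{equation}
It follows that \emph{for $g\geq2$, every monotone homomorphism $\HC_g\to\RR$ is zero} (Theorem~\ref{thm:monotone}). So, no nonzero monotone homomorphism on $\Theta$ has a monotone extension to $\HC_g$, and there is no order-preserving retraction $\HC_g\to\Theta$. For $g\geq3$, the obstruction survives in every finite-index subgroup of $\HC_g$. It also survives in the Torelli subgroup, whose monotone homomorphisms we determine completely. We do not decide whether the sequence~\eqref{eq:extension} splits as a sequence of abstract groups; that part of Morita's problem remains open.

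Formula~\eqref{eq:sandwich} is perhaps surprising already when $M$ is the connected sum of $\Sigma\times I$ and the Poincar\'e sphere $P$, oriented as the boundary of the negative $E_8$ plumbing. By Donaldson's theorem, $(-1)$-surgeries on knots can never remove this summand from $S^3\#P$. They cannot remove it from $(\Sigma\times I)\#P$ when $g=1$, either (Proposition~\ref{prop:genus-one}). When $g\geq 2$ they can, at the price of changing the parametrization of the boundary by a product $p$ of separating Dehn twists.

This has consequences for closed manifolds. Let $Z_p$ be the result of cutting a homology sphere $Z$ along a copy of $\Sigma$ and regluing by $p$. Lidman--Miller--Pinz\'on-Caicedo bounded the effect of a Torelli regluing on $d$ from above, independently of the embedding of the surface~\cite[Theorem 1.7]{LMP}; see also~\cite{AKL}. We obtain a lower bound with the same uniformity (Corollary~\ref{cor:closed}):
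\[
d(Z_{p^n})\geq d(Z)+2n\qquad\text{for all $n\geq0$, all $Z$, and all embeddings $\Sigma\subset Z$.}
\]
Similarly, every homology sphere lies between two homology spheres of Heegaard genus at most two.

In the rest of the introduction we sketch the proof of Formula~\eqref{eq:sandwich}. Call a link in $\Sigma\times I$ \emph{dominated} if all of its $(-1/n)$-surgeries are bounded above by products of separating twists. Known results reduce the problem to showing that every boundary link is dominated. Separating curves on $\Sigma$ are dominated by definition, and the lantern relation shows that joining two components of a dominated link by a band gives a dominated link.

Next, think of a Seifert surface as a disk with bands. A crossing change of \emph{either} sign between two bands can be made by a $(-1)$-surgery, provided we accept extra twisting in those bands. So, only the homotopy class of the Seifert surface matters, once we know how to deal with highly twisted bands.

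The main step is to produce this twisting from curves that lie flat on $\Sigma$. We stack several punctured tori which share one band, and fuse their boundaries so that the other bands fold into a single long band. The long band climbs steadily through $\Sigma\times I$, so it is determined by a path in a unit tangent bundle. If $\Sigma$ has a second handle, four flat bands suffice to make this path wind once around the fiber while its projection is null-homotopic. That is, the long band acquires a full twist and nothing else changes. This is the only point in the argument about links where the genus matters.

Several ingredients have precedents. The use of crossing changes and twisting to build definite cobordisms, and to order knots, goes back to Cochran--Gompf~\cite{CG} and was developed by Cochran--Harvey--Horn~\cite{CHH:filter}. Our fusion lemma is a relative of Owens--Strle's cobordisms between surgeries on a connected sum and on its summands~\cite{OwensStrle}. The way we multiply bands is modeled on the multilinearity of claspers~\cite{Goussarov,Habiro}, with inequalities replacing congruences modulo higher-order terms. The computation in the unit tangent bundle is a winding number computation of the kind studied by Chillingworth~\cite{Chillingworth}.

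This paper is organized as follows. Section~\ref{sec:background} recalls what we need about homology cylinders and surgery. Section~\ref{sec:moves} introduces dominated links and some moves on them. The folding construction is in Section~\ref{sec:fold}, and Section~\ref{sec:boundary} uses it to show that boundary links are dominated. The results on Morita's problem are proved in Section~\ref{sec:monotone}. We end, in Section~\ref{sec:examples}, with applications to closed manifolds and a discussion of genus one.

\section{Background}\label{sec:background}

Manifolds are smooth, compact and oriented, and homology has integer coefficients unless otherwise specified. Let $I=[0,1]$, $\pi=\pi_1(\Sigma)$ and $H=H_1(\Sigma)$. Diffeomorphisms and isotopies in the definition of $\Mod_g$ fix $\bdy\Sigma$ pointwise, and $\Tor_g\subset\Mod_g$ is the Torelli group.

\subsection{Homology cylinders}
A \emph{homology cylinder} is a $3$-manifold $M$ with an orientation-preserving identification $\bdy M=\bdy(\Sigma\times I)$, so that the inclusions of $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ in $M$ both induce isomorphisms on homology. Comparing these isomorphisms gives a symplectic automorphism of $H$. Homology cylinders are multiplied by stacking. We identify a mapping class with its mapping cylinder, and a homology sphere $Y$ with $(\Sigma\times I)\#Y$.

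Two homology cylinders $M$ and $M'$ are \emph{homology cobordant} if $M\cup_\bdy(-M')$ bounds a $4$-manifold $W$ so that the inclusions of $M$ and $M'$ in $W$ induce isomorphisms on homology. The equivalence classes form the group $\HC_g$. The inverse of $M$ is its \emph{mirror} $\overline{M}$, obtained by reversing the orientation and exchanging the two ends. The classes which act trivially on $H$ form the subgroup $\IH_g$. See~\cite{Levine,CFK} for more details.

\subsection{Surgery on null links}
Call a link in the interior of a $3$-manifold \emph{null} if its components are null-homologous and have pairwise linking numbers zero. Links are unoriented, and surgery coefficients are measured against the Seifert framing.

Each component of a null link bounds a surface disjoint from the other components. Hence, $(\pm1/n)$-surgery on some of the components turns a homology cylinder into a homology cylinder with the same action on $H$. Moreover, the remaining components still form a null link, with the same Seifert framings.

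Given a null link $L\subset\Sigma\times I$ and $n\geq1$, let $T_n(L)$ be the result of $(-1/n)$-surgery on every component of $L$. This is the same as $(-1)$-surgery on $n$ Seifert-framed parallel copies of each component. Since the parallel copies again form a null link,
\begin{equation}\label{eq:sublink}
T_{n'}(L')\leq T_n(L)\qquad\text{whenever }L'\subset L\text{ and }n'\leq n.
\end{equation}
A $(+1)$-surgery on a null-homologous knot is undone by $(-1)$-surgery on a parallel copy. So, if $M'$ is obtained from $M$ by such a $(+1)$-surgery then $M'\leq M$. In particular, taking mirrors reverses the relation $\leq$. Multiplication on either side preserves it.

Given a simple closed curve $\gamma$ on a surface in a $3$-manifold, $(-1)$-surgery on $\gamma$ with respect to the surface framing amounts to cutting along the surface and regluing by a Dehn twist~\cite{Lickorish}. We write $t_\gamma$ for the Dehn twist of this handedness. If $\gamma\subset\Sigma$ is separating then the surface framing is the Seifert framing, so
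\begin{equation}\label{eq:twist}
T_n(\gamma\times\{1/2\})=t_\gamma^n.
\end{equation}
A \emph{positive word} is a product $t_{\gamma_1}\cdots t_{\gamma_r}$, $r\geq0$, in which each $\gamma_i$ is the boundary of a genus one subsurface of $\Sigma$.

\subsection{Boundary links and the Johnson homomorphism}
A \emph{boundary link} is a link whose components bound disjoint, connected, orientable surfaces. Boundary links are null.

The Johnson homomorphism $\tau\co\Tor_g\to\Lambda^3H$ records the action on the second nilpotent quotient $\pi/[\pi,[\pi,\pi]]$, and is surjective for $g\geq2$~\cite{Johnson80}. It extends to a homomorphism $\tau\co\IH_g\to\Lambda^3H$ with the same interpretation~\cite{GL}.

Two homology cylinders are \emph{$J_2$-equivalent} if they are related by a sequence of the following operations: cut along an embedded connected surface with one boundary component, and reglue by an element of the kernel of the Johnson homomorphism of that surface. This kernel is generated by twists along separating curves~\cite{JohnsonII}. So, $J_2$-equivalence is the relation generated by $(\pm1)$-surgeries on null-homologous knots. We will use the following theorem of Massuyeau and Meilhan.

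\begin{theorem}\cite[Theorem B]{MM}\label{thm:MM}
Two homology cylinders which act trivially on $H$ are $J_2$-equivalent if and only if they have the same image under $\tau$.
\end{theorem}

\begin{corollary}\label{cor:presentation}
Let $g\geq2$. Every homology cylinder $M$ is a product $fM'$ where $f\in\Mod_g$ and $M'$ is obtained from $\Sigma\times I$ by $(\pm1)$-surgeries on the components of a boundary link. If $M$ acts trivially on $H$ then $f\in\Tor_g$ and $\tau(f)=\tau(M)$. If $M$ is a homology sphere then we can take $f=1$.
\end{corollary}
\begin{proof}
Both $\Mod_g\to\mathrm{Sp}(H)$ and $\tau\co\Tor_g\to\Lambda^3H$ are surjective. So, we can choose $f$ so that $M'=f^{-1}M$ acts trivially on $H$ and has $\tau(M')=0$; for a homology sphere, $f=1$ works. By Theorem~\ref{thm:MM}, $M'$ is obtained from $\Sigma\times I$ by a sequence of $(\pm1)$-surgeries on null-homologous knots.

Suppose inductively that the first $j$ knots bound disjoint surfaces $S_1,\dots,S_j$ in $\Sigma\times I$. Let $N_i$ be a regular neighborhood of $S_i$. The knot $\bdy S_i$ is parallel to a curve on $\bdy N_i$ whose surface framing is the Seifert framing, so the surgery replaces $N_i$ with another handlebody. These handlebodies and a Seifert surface for the next knot are all neighborhoods of graphs. By general position, we can isotope the Seifert surface, together with its boundary, off the handlebodies. This completes the induction.
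\end{proof}

\section{Dominated links}\label{sec:moves}

\begin{definition}
A null link $L\subset\Sigma\times I$ is \emph{dominated} if for each $n\geq1$ there is a positive word $p$ with $T_n(L)\leq p$.
\end{definition}

Given links $L_1,\dots,L_r$ in $\Sigma\times I$, their \emph{stack} is obtained by compressing them into consecutive, disjoint layers of $\Sigma\times I$. We stack surfaces in the same way. Applying $T_n$ to a stack gives the product of the $T_n(L_i)$. Together with Formula~\eqref{eq:twist}, this proves:

\begin{lemma}\label{lem:stack}
The boundary of a genus one subsurface of $\Sigma\times\{1/2\}$ is dominated. A stack of dominated links is dominated.
\end{lemma}

Suppose that $U$ is an unknot in $\Sigma\times I$, disjoint from a null link $L$ and having linking number zero with each component of $L$. The result of $(-1)$-surgery on $U$ is identified with $\Sigma\times I$ by a full twist along a disk bounded by $U$. We call the effect of this identification on $L$ a \emph{positive twist along $U$}.

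\begin{lemma}\label{lem:twist}
Let $L'$ be obtained from $L$ by a positive twist along $U$. If $L'$ is dominated then so is $L$.
\end{lemma}
\begin{proof}
The link $L\cup U$ is null, and the twist preserves Seifert framings. So, $T_n(L')$ is obtained from $T_n(L)$ by $(-1)$-surgery on the null-homologous knot $U$. That is, $T_n(L)\leq T_n(L')$.
\end{proof}

A \emph{fusion} of a link is a band move which joins two different components. A fusion of a null link is null.

\begin{lemma}\label{lem:fusion}
If $L'$ is a fusion of a null link $L$ then $T_n(L')\leq T_{2n}(L)$. In particular, if $L$ is dominated then so is $L'$.
\end{lemma}
\begin{proof}
Write $L=L_1\cup L_2\cup L''$, where the band joins $L_1$ to $L_2$. For $i=1,2$, choose a thin annulus which has $L_i$ as one boundary component, induces the Seifert framing, and points away from the band. The two annuli and the band form a pair of pants $Q$ disjoint from $L''$. Its boundary consists of Seifert longitudes $l_1$ and $l_2$ of $L_1$ and $L_2$ and a knot $k$, and $L'=k\cup L''$.

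Let $N=Q\times[-1,1]$ be a thin neighborhood of $Q$. The curves $l_1$, $l_2$ and $k$ lie on the genus two surface $\bdy N$, and on $l_i$ the surface framing is the Seifert framing. Cutting $\bdy N$ along $l_1\cup l_2$ gives a four-holed sphere $E$, which $k$ divides into two pairs of pants. The lantern relation~\cite[Section 5.1]{FM}, which holds for twists of either handedness, provides curves $y,z\subset E$ with
\[
t_kt_yt_z=t_{l_1}^2t_{l_2}^2
\]
in the mapping class group of $\bdy N$. Hence,
\begin{equation}\label{eq:lantern}
(t_kt_yt_z)^n=t_{l_1}^{2n}t_{l_2}^{2n}.
\end{equation}

Place the $3n$ curves on the left side of Formula~\eqref{eq:lantern}, in order, on successive parallel copies of $\bdy N$, and call the resulting link $C$. Every curve in $E$ is homologous on $\bdy N$ to an integer combination of $l_1$ and $l_2$. Since $L$ is null, it follows that $C\cup L''$ is null and that the surface framing of each component of $C$ is its Seifert framing.

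By Formula~\eqref{eq:lantern}, performing $(-1)$-surgery on $C$ and $(-1/2n)$-surgery on $L''$ gives $T_{2n}(L)$. On the other hand, performing only the surgeries on the $n$ copies of $k$, and on $n$ of the $2n$ parallel copies of each component of $L''$, gives $T_n(L')$. The result now follows from Formula~\eqref{eq:sublink}.
\end{proof}

A \emph{band surface} is a disjoint union of orientable surfaces with connected boundary, each presented as a disk with bands attached. Given an embedding $e$ of a band surface in the interior of $\Sigma\times I$, write $\bdy e$ for the image of the boundary; this is a boundary link. A \emph{positive twist in a band} is the effect of a positive twist along a small circle around that band.

\begin{lemma}\label{lem:crossing}
Let $e$ and $e'$ be embeddings of a band surface, and let $\Bands$ be a set of its bands. Suppose that $e'$ is obtained from $e$ by isotopies, crossing changes between bands in $\Bands$, and full twists of either sign in bands in $\Bands$. Let $e'_N$ be the result of adding $N$ positive twists to $e'$ in every band in $\Bands$. If $\bdy e'_N$ is dominated for all large $N$ then $\bdy e$ is dominated.

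If $e$ and $e'$ are homotopic then the first hypothesis holds with $\Bands$ the set of all bands.
\end{lemma}
\begin{proof}
Consider a crossing between two segments of bands. There are two standard small circles which enclose both segments, corresponding to the two pairs of opposite regions at the crossing. With respect to one of them the crossing is a positive half twist, and with respect to the other it is a negative half twist. A positive twist along the second circle changes the crossing between the cores. Its only other effect is to add full twists to the two bands. Since the circle is disjoint from the surface, it has linking number zero with every boundary component.

Now, follow the given sequence of moves from $e$ to $e'$, omitting the twists in bands and making each crossing change as above. Twists in a band can be slid away from any crossing, so they do not interfere with later moves. We arrive at an embedding which differs from $e'$ only by some number of full twists in each band in $\Bands$. For any large $N$, further positive twists in the bands take this embedding to $e'_N$. Thus, $\bdy e'_N$ is obtained from $\bdy e$ by positive twists along unknots, and Lemma~\ref{lem:twist} applies.

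For the last statement, drag the disks along the homotopy, to arrange that $e$ and $e'$ agree on the disks and that the cores of corresponding bands are homotopic relative to their endpoints. A generic homotopy of the cores consists of isotopies and crossing changes. Two bands with the same core and the same ends differ by full twists.
\end{proof}

\section{Folding a stack of surfaces}\label{sec:fold}

Given an embedded punctured torus $S$, presented as a disk with two bands, let $S[k,m]$ be the result of adding $k$ positive twists to the first band and $m$ positive twists to the second. This section is devoted to the following statement.

\begin{proposition}\label{prop:flat}
Suppose that $g\geq2$, and let $S$ be a genus one subsurface of $\Sigma\times\{1/2\}$, presented as a disk with two bands. Then $\bdy S[k,m]$ is dominated for all $k,m\geq0$.
\end{proposition}

We first describe the folding construction, in a form which will be used again in Section~\ref{sec:boundary}.

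Let $A=S^1\times[-1,1]$. Fix a closed interval $J\subset S^1$, and let $J^\pm=J\times\{\pm1\}$. Glue a connected surface $R$ to $A$ by identifying two disjoint intervals in $\bdy R$ with $J^-$ and $J^+$, so that $F=A\cup R$ is orientable. By an \emph{arc} we mean an embedded arc $\beta\subset R$ oriented from the midpoint of $J^-$ to the midpoint of $J^+$. An arc thickens to a band $b(\beta)\subset R$ with ends $J^\pm$, and
\[
S(\beta)=A\cup b(\beta)
\]
is a punctured torus. Its disk is $J\times[-1,1]$, its first band is the rest of $A$, and its second band is $b(\beta)$.

Fix arcs $\beta_1,\dots,\beta_r$, $r\geq2$, and heights $0<h_1<\dots<h_r<1$. For $1\leq i\leq r$, let $\epsilon_i=+1$ if $i$ is odd and $\epsilon_i=-1$ if $i$ is even. In $F\times I$, consider the stack of the surfaces $S(\beta_i)\times\{h_i\}$, and the long band
\[
B=\bigcup_{i=1}^r b(\beta_i)\times\{h_i\}\ \cup\ \bigcup_{i=1}^{r-1}J\times\{\epsilon_i\}\times[h_i,h_{i+1}].
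\]
So, $B$ runs forward along $\beta_1$, climbs, runs backward along $\beta_2$, climbs, and so on. Choose an embedded arc $\delta\subset[-1,1]\times I$ from $(-1,h_1)$ to $(\epsilon_r,h_r)$, with interior in $(-1,1)\times I$; if $r$ is odd, take $\delta$ to be straight. The \emph{folded surface} is
\[
S(\beta_1,\dots,\beta_r)=(S^1\times\delta)\cup B.
\]
The band $B$ meets the annulus $S^1\times\delta$ only in its two ends. Since $F$ is orientable, each $b(\beta_i)$ identifies $J^-$ with $J^+$ preserving the direction of $J$, and hence $B$ preserves this direction as well. So, the folded surface is an embedded punctured torus. We take $B$ to be its second band.

\begin{lemma}\label{lem:fold}
The knot $\bdy S(\beta_1,\dots,\beta_r)$ is obtained from the stack of the knots $\bdy S(\beta_i)\times\{h_i\}$ by $r-1$ fusions.
\end{lemma}
\begin{proof}
Let $J'$ be the closure of $S^1\setminus J$. The $i$th knot consists of the two sides of $b(\beta_i)\times\{h_i\}$ and the two arcs $J'\times\{\pm1\}\times\{h_i\}$. For $1\leq i<r$, perform a band move along the rectangle
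\[
J'\times\{\epsilon_i\}\times[h_i,h_{i+1}].
\]
These rectangles are disjoint, and the $i$th one joins the $i$th knot to the next. The move deletes the two horizontal sides of the rectangle and inserts the two vertical sides. What is left at the end consists of the two sides of $B$ and the arcs $J'\times\{-1\}\times\{h_1\}$ and $J'\times\{\epsilon_r\}\times\{h_r\}$. This is the boundary of the folded surface.
\end{proof}

Now we choose a particular surface $R$. Start with the rectangle $D=[0,5]\times[0,1]$, with left side $J^-$ and right side $J^+$. Attach two orientation-preserving bands to its top side: a band $X$ with feet at positions $1$ and $3$, and a band $Y$ with feet at positions $2$ and $4$. For this choice of $R$, the surface $F$ has genus two and one boundary component. We will use four arcs, shown in Figure~\ref{fig:arcs}:
\begin{itemize}
\item $\beta_0$ runs straight across $D$.
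\item $\beta_X$ runs from $J^-$ to foot $1$, through $X$, and from foot $3$ to $J^+$.
\item $\beta_Y$ runs from $J^-$ to foot $2$, through $Y$, and from foot $4$ to $J^+$.
\item $\beta_{XY}$ runs from $J^-$ to foot $1$, through $X$, from foot $3$ to foot $2$, through $Y$, and from foot $4$ to $J^+$.
\end{itemize}
All four are horizontal near their endpoints.

\begin{figure}[ht]
\centering
\newcommand{\bandX}{\draw[black!15,line width=5pt] (1,1) arc (180:0:1);}
\newcommand{\bandY}{\draw[white,line width=8pt] (2,1) arc (180:0:1);
  \draw[black!15,line width=5pt] (2,1) arc (180:0:1);
  \fill[black!15] (0,0) rectangle (5,1);}
\newcommand{\coreX}{\draw[thick] (1,1) arc (180:0:1);}
\newcommand{\coreY}{\draw[thick] (2,1) arc (180:0:1);}
\begin{tikzpicture}[scale=.65]
\begin{scope}
  \bandX\bandY
  \draw[thick,->] (0,.35)--(5,.35);
  \node at (1.1,2.1) {$X$}; \node at (3.9,2.1) {$Y$};
  \node at (2.5,-.6) {$\beta_0$};
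\end{scope}
\begin{scope}[xshift=6cm]
  \bandX\coreX\bandY
  \draw[thick,rounded corners] (0,.35)--(1,.35)--(1,1);
  \draw[thick,rounded corners,->] (3,1)--(3,.35)--(5,.35);
  \node at (2.5,-.6) {$\beta_X$};
\end{scope}
\begin{scope}[xshift=12cm]
  \bandX\bandY\coreY
  \draw[thick,rounded corners] (0,.35)--(2,.35)--(2,1);
  \draw[thick,rounded corners,->] (4,1)--(4,.35)--(5,.35);
  \node at (2.5,-.6) {$\beta_Y$};
\end{scope}
\begin{scope}[xshift=18cm]
  \bandX\coreX\bandY\coreY
  \draw[thick,rounded corners] (0,.35)--(1,.35)--(1,1);
  \draw[thick,rounded corners] (3,1)--(3,.35)--(2,.35)--(2,1);
  \draw[thick,rounded corners,->] (4,1)--(4,.35)--(5,.35);
  \node at (2.5,-.6) {$\beta_{XY}$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{The four arcs in $R$.} The annulus $A$, which is not drawn, is attached to the left and right sides of the rectangle.}
\label{fig:arcs}
\end{figure}

\begin{lemma}\label{lem:framing}
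For each $m\geq1$ there is a sequence of $4m+1$ arcs in $R$ whose folded surface is isotopic in $F\times I$ to $(S(\beta_0)\times\{1/2\})[0,m]$.
\end{lemma}
\begin{proof}
Let $UR$ be the unit tangent bundle of $R$. A path $t\mapsto(c(t),v(t))$ in $UR$, for $t\in[h_1,h_r]$, determines a narrow band in $R\times I$. The core of the band is the graph $t\mapsto(c(t),t)$, and the band extends in the horizontal direction perpendicular to $v(t)$. A graph is always embedded and a horizontal vector is never tangent to it. So, paths which are homotopic relative to their endpoints give bands which are isotopic relative to their ends. Multiplying the path by a fiber of $UR$ adds one full twist to the band.

Given an arc $\beta$, let $\widehat\beta$ be its lift to $UR$ by unit tangent vectors. All of our lifts have the same initial point and the same final point. Tilting the horizontal parts of the long band $B$ slightly, so that height increases strictly along it, we see that for $r$ odd $B$ is isotopic to the band determined by
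\[
\widehat\beta_1\,\widehat\beta_2^{\,-1}\,\widehat\beta_3\cdots\widehat\beta_r.
\]

We claim that the loop
\[
\omega=\widehat\beta_X\,\widehat\beta_0^{\,-1}\,\widehat\beta_Y\,\widehat\beta_{XY}^{\,-1}
\]
is homotopic to a fiber, traversed once. The paths $\widehat\beta_X\widehat\beta_0^{\,-1}\widehat\beta_Y$ and $\widehat\beta_{XY}$ agree until they leave $X$ at foot $3$, and agree again after they enter $Y$ at foot $2$. In between, both lie over the rectangle $D$, so it suffices to compare how the two vectors rotate there. Along the first path, the vector turns from south to east, stays pointing east while $\beta_0$ is traversed backward, and then turns from east to north. The total rotation is $+180^\circ$. Along the second path, the vector turns from south to west to north, for a total of $-180^\circ$. The difference is one full turn, which proves the claim.

Therefore, repeating the sequence $(\beta_X,\beta_0,\beta_Y,\beta_{XY})$ $m$ times and then appending $\beta_0$ gives a long band which is isotopic to a band climbing along $\beta_0$ with $m$ full twists. Using $(\beta_{XY},\beta_Y,\beta_0,\beta_X)$ instead replaces $\omega$ with $\omega^{-1}$, and so reverses the twists. Choose the sequence for which the twists are positive.

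The isotopy takes place in $R\times I$, so it meets the annulus $S^1\times\delta$ only in the ends of the band. Finally, the union of $S^1\times\delta$ and the untwisted band climbing along $\beta_0$ is the graph of a function on $S(\beta_0)$, so it is isotopic to $S(\beta_0)\times\{1/2\}$. Carrying the twists along gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Since $g\geq2$, the complement of $S$ in $\Sigma$ has positive genus. So, we can embed $F$ in $\Sigma$ so that $S=S(\beta_0)$, respecting the decompositions into a disk and two ordered bands. We then view $F\times I$ as a submanifold of the interior of $\Sigma\times I$, embedded by a product map.

First suppose that $k=0$. By Lemmas~\ref{lem:fold} and~\ref{lem:framing}, $\bdy S[0,m]$ is obtained by fusions from a stack of curves $\bdy S(\beta_i)$. Each of these bounds a genus one subsurface of $\Sigma$. So, by Lemmas~\ref{lem:stack} and~\ref{lem:fusion}, $\bdy S[0,m]$ is dominated. The two bands of a punctured torus play symmetric roles, so we have also proved that
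\begin{equation}\label{eq:one-band}
\bdy S'[N,0]\text{ is dominated, for every genus one subsurface $S'\subset\Sigma$ and every }N\geq0.
\end{equation}

For the general case we may assume that $m\geq1$. Fix $\theta\in S^1\setminus J$, and consider the properly embedded disk
\[
D_1=\{\theta\}\times[-1,1]\times I\subset F\times I.
\]
Change the embedding of $F\times I$ by twisting $k$ times along $D_1$, in the direction which adds positive twists to bands crossing $D_1$. This replaces $S[0,m]$ with $S[k,m]$. Hence, $\bdy S[k,m]$ is obtained by fusions from the boundary of the image $e$ of the stack of the $S(\beta_i)$.

The embedding $e$ differs from the flat stack $e'$ only in that the first bands of the $S(\beta_i)$ are twisted together $k$ times. This twisting can be undone by crossing changes and full twists which involve only the first bands. Apply Lemma~\ref{lem:crossing}, with $\Bands$ the set of first bands. The surface $e'_N$ is the stack of the $S(\beta_i)[N,0]$, so its boundary is dominated by Formula~\eqref{eq:one-band} and Lemma~\ref{lem:stack}. Thus, $\bdy e$ is dominated, and by Lemma~\ref{lem:fusion} so is $\bdy S[k,m]$.
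\end{proof}

\section{Boundary links}\label{sec:boundary}

We now pass from flat surfaces to arbitrary ones.

\begin{theorem}\label{thm:boundary}
If $g\geq2$ then every boundary link in $\Sigma\times I$ is dominated.
\end{theorem}

Fix a punctured torus $S_0$, presented as a disk with two bands, and let $\xi,\eta$ be the basis for $\pi_1(S_0)$ given by the cores of the first and second bands. The \emph{type} of an embedding $e\co S_0\to\Sigma\times I$ is the pair $(e_*\xi,e_*\eta)\in\pi\times\pi$, up to simultaneous conjugation. Two embeddings are homotopic exactly when they have the same type.

\begin{definition}
A pair $(x,y)\in\pi\times\pi$ is \emph{good} if $\bdy e$ is dominated for every embedding $e$ of $S_0$ of type $(x,y)$.
\end{definition}

\begin{lemma}\label{lem:good}
Good pairs have the following properties.
\begin{enumerate}
\item\label{item:criterion} If there is one embedded punctured torus $S$ of type $(x,y)$ so that $\bdy S[N,N]$ is dominated for all $N\geq0$, then $(x,y)$ is good.
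\item\label{item:links} The boundary of any embedded disjoint union of punctured tori of good types is dominated.
\item\label{item:aut} If $(x,y)$ is good then so are $(y,x)$ and $(x,yx)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(\ref{item:criterion}) is immediate from Lemma~\ref{lem:crossing}.

For Part~(\ref{item:links}), the given embedding is homotopic to the stack $e'$ of its components. Twisting bands does not change types, so $e'_N$ is a stack of punctured tori of good types. Its boundary is dominated by Lemma~\ref{lem:stack}, and Lemma~\ref{lem:crossing} applies.

For Part~(\ref{item:aut}), the corresponding automorphisms of $\pi_1(S_0)$ are induced, up to conjugation, by a reflection and a Dehn twist of $S_0$. Reparametrizing an embedding does not change its boundary.
\end{proof}

\begin{lemma}\label{lem:multiply}
If $(x,y_1)$ and $(x,y_2)$ are good then so is $(x,y_1y_2^{-1})$.
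\end{lemma}
\begin{proof}
In the construction of Section~\ref{sec:fold}, take $R$ to be a rectangle with one hole, with left side $J^-$ and right side $J^+$. Let $\beta_1$ and $\beta_2$ pass on opposite sides of the hole. Then $\pi_1(F)$ is free on the core $\xi$ of $A$ and the loops $\eta_1,\eta_2$ obtained by closing up $\beta_1,\beta_2$ through the disk $J\times[-1,1]$. In the handlebody $F\times I$, the surface $S(\beta_i)\times\{h_i\}$ has type $(\xi,\eta_i)$, and the folded surface $S(\beta_1,\beta_2)$ has type $(\xi,\eta_1\eta_2^{-1})$.

Choose an embedding $j$ of $F\times I$ in the interior of $\Sigma\times I$ which sends $\xi,\eta_1,\eta_2$ to $x,y_1,y_2$. For any such $j$, the knot $j(\bdy S(\beta_1,\beta_2))$ is dominated. Indeed, by Lemma~\ref{lem:fold} it is a fusion of the boundary of two disjoint punctured tori of types $(x,y_1)$ and $(x,y_2)$, so Lemma~\ref{lem:good}(\ref{item:links}) and Lemma~\ref{lem:fusion} apply.

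It remains to account for twists in the bands. The disk $D_1=\{\theta\}\times[-1,1]\times I$, for $\theta\notin J$, meets the folded surface in a single arc, which crosses its first band. Choose an arc in $R$ from the hole to the outer boundary which crosses $b(\beta_1)$ once and misses $b(\beta_2)$, and let $D_2$ be its product with $I$. Then $D_2$ also meets the folded surface in a single arc, which crosses its second band.

Twisting along $D_1$ and $D_2$ acts trivially on $\pi_1(F\times I)$. So, twisting $N$ times along each, in the appropriate directions, replaces $j$ with another embedding of the same kind, and replaces $S=j(S(\beta_1,\beta_2))$ with $S[N,N]$. Thus, $\bdy S[N,N]$ is dominated for all $N$, and Lemma~\ref{lem:good}(\ref{item:criterion}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
We first show that every pair is good. For $x\in\pi$, let
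\[
G(x)=\{y\in\pi\mid(x,y)\text{ is good}\}.
\]
By Lemma~\ref{lem:multiply}, $G(x)$ is either empty or a subgroup of $\pi$.

Present $\Sigma$ as a disk with $2g$ bands whose feet appear in the cyclic order $1,2,\dots,2g,1,2,\dots,2g$, and let $x_1,\dots,x_{2g}$ be the corresponding basis for $\pi$. The disk together with any two of the bands is a genus one subsurface. So, by Proposition~\ref{prop:flat} and Lemma~\ref{lem:good}(\ref{item:criterion}), $G(x_i)$ contains $x_j$ for all $j\neq i$. By Lemma~\ref{lem:good}(\ref{item:aut}) it also contains $x_jx_i$, and hence $x_i$. Therefore $G(x_i)=\pi$ for each $i$. Applying Lemma~\ref{lem:good}(\ref{item:aut}) again, for any $y\in\pi$ the set $G(y)$ contains every $x_i$. So, $G(y)=\pi$.

Now let $L$ be a boundary link. After stabilizing, we may assume that its disjoint Seifert surfaces all have positive genus. Each is then a boundary connected sum of punctured tori. So, $L$ is obtained by fusions from the boundary of a disjoint union of punctured tori, and the theorem follows from Lemma~\ref{lem:good}(\ref{item:links}) and Lemma~\ref{lem:fusion}.
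\end{proof}

\section{Monotone homomorphisms}\label{sec:monotone}

We can now prove a precise form of Formula~\eqref{eq:sandwich}.

\begin{theorem}\label{thm:sandwich}
Let $g\geq2$, and let $M$ be a homology cylinder over $\Sigma$. Then there are a mapping class $f$ and positive words $p$ and $q$ so that
\[
fq^{-1}\leq M\leq fp.
\]
If $M$ acts trivially on $H$ then $f\in\Tor_g$ and $\tau(f)=\tau(M)$. If $M$ is a homology sphere then we can take $f=1$.
\end{theorem}
\begin{proof}
Write $M=fM'$ as in Corollary~\ref{cor:presentation}. So, $M'$ is obtained by $(-1)$-surgery on $L_-$ and $(+1)$-surgery on $L_+$, where $L_-\cup L_+$ is a boundary link. Undoing the $(+1)$-surgeries shows that $M'\leq T_1(L_-)$. By Theorem~\ref{thm:boundary}, $T_1(L_-)\leq p$ for some positive word $p$.

The mirror $\overline{M'}$ is also obtained by $(\pm1)$-surgeries on a boundary link, so $\overline{M'}\leq q$ for some positive word $q$. Taking mirrors gives $q^{-1}\leq M'$. Multiplying by $f$ gives the result.
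\end{proof}

\begin{theorem}\label{thm:monotone}
Monotone homomorphisms satisfy the following.
\begin{enumerate}
\item\label{item:all} If $g\geq2$ then every monotone homomorphism $\HC_g\to\RR$ is zero.
\item\label{item:virtual} If $g\geq3$ and $G\subset\HC_g$ has finite index then every monotone homomorphism $G\to\RR$ vanishes on $G\cap\Theta$.
\item\label{item:torelli} If $g\geq3$ then the monotone homomorphisms $\IH_g\to\RR$ are exactly the compositions $\lambda\circ\tau$, where $\lambda\co\Lambda^3H\to\RR$ is a homomorphism. In particular, they vanish on $\Theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi$ be a monotone homomorphism on the group in question.

For Part~(\ref{item:all}), the abelianization of $\Mod_g$ is $\ZZ/10$ for $g=2$ and is trivial for $g\geq3$~\cite{Korkmaz}. So, $\phi$ vanishes on $\Mod_g$. By Theorem~\ref{thm:sandwich}, for any $M$,
\[
0=\phi(fq^{-1})\leq\phi(M)\leq\phi(fp)=0.
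\]

For Part~(\ref{item:virtual}), let $Y\in G\cap\Theta$, and choose a positive word with $Y\leq t_{\gamma_1}\cdots t_{\gamma_r}$. The group $\Gamma=G\cap\Mod_g$ has finite index in $\Mod_g$, so there is a $k\geq1$ with $t_{\gamma_i}^k\in\Gamma$ for all $i$. By Formulas~\eqref{eq:sublink} and~\eqref{eq:twist},
\[
Y\leq t_{\gamma_1}^k\cdots t_{\gamma_r}^k.
\]
Putman proved that for $g\geq3$, a power of a Dehn twist which lies in a finite-index subgroup $\Gamma$ is zero in $H_1(\Gamma;\QQ)$~\cite{Putman}. Hence, $\phi(Y)\leq0$. The same argument applied to $-Y$ gives $\phi(Y)=0$.

For Part~(\ref{item:torelli}), Johnson proved that $\tau$ induces an isomorphism $H_1(\Tor_g;\QQ)\cong\Lambda^3H\otimes\QQ$ for $g\geq3$~\cite{JohnsonIII}. So, the restriction of $\phi$ to $\Tor_g$ has the form $\lambda\circ\tau$. Positive words lie in the kernel of $\tau$, so Theorem~\ref{thm:sandwich} gives
\[
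\phi(M)=\phi(f)=\lambda(\tau(M))
\]
for every $M\in\IH_g$. Conversely, by Theorem~\ref{thm:MM}, $M\leq M'$ implies $\tau(M)=\tau(M')$. So, every $\lambda\circ\tau$ is monotone.
\end{proof}

Recall that the correction term is a homomorphism $d\co\Theta\to2\ZZ$ which is monotone and satisfies $d(P)=2$~\cite{OS}. A splitting of the central extension~\eqref{eq:extension} is the same as a retraction $r\co\HC_g\to\Theta$. Call $r$ \emph{order-preserving} if, whenever $M\leq M'$, there is a negative definite cobordism from $r(M)$ to $r(M')$. In that case $d\circ r$ is monotone, by~\cite[Theorem 9.6]{OS}, and nonzero. So, Theorem~\ref{thm:monotone} answers the ordered form of Morita's question.

\begin{corollary}\label{cor:Morita}
For $g\geq2$, no nonzero monotone homomorphism $\Theta\to\RR$ extends to a monotone homomorphism on $\HC_g$. In particular, there is no order-preserving retraction $\HC_g\to\Theta$.
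\end{corollary}

\begin{remark}
Corollary~\ref{cor:Morita} says that any homomorphism $\HC_g\to\RR$ extending $d$ must strictly decrease under some $(-1)$-surgery on a null-homologous knot. It does not rule out such a homomorphism. Ruling it out is equivalent to finding a homology sphere $Y$ with $d(Y)\neq0$ which is a product of commutators in $\HC_g$. Our argument only places $Y$ between two such products.
\end{remark}

\section{Examples}\label{sec:examples}

Given a homology sphere $Z$, an embedding $\Sigma\subset Z$, and a homology cylinder $M$ which acts trivially on $H$, let $Z_M$ be the homology sphere obtained by replacing a product neighborhood of $\Sigma$ with $M$. If $M$ is a mapping class, this is the regluing from the introduction. If $M$ is a homology sphere $Y$ then $Z_M=Z\#Y$. A Seifert surface in $M$ is also a Seifert surface in $Z_M$, so
\begin{equation}\label{eq:closure}
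M\leq M'\quad\Longrightarrow\quad Z_M\leq Z_{M'}.
\end{equation}

\begin{corollary}\label{cor:closed}
Let $g\geq2$. For each homology sphere $Y$ there is a positive word $p$ so that
\[
Z\#Y\leq Z_p
\]
for every homology sphere $Z$ and every embedding $\Sigma\subset Z$. In particular, there is a single positive word $p$ with $d(Z_{p^n})\geq d(Z)+2n$ for all such $Z$ and embeddings and all $n\geq0$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:sandwich} and Formula~\eqref{eq:closure}. For the second, choose $p$ with $P\leq p$. Then $P^{\#n}\leq p^n$, so $d(Z_{p^n})\geq d(Z\#P^{\#n})=d(Z)+2n$.
\end{proof}

\begin{corollary}
For every homology sphere $Y$ there are homology spheres $Y_-$ and $Y_+$ of Heegaard genus at most two with $Y_-\leq Y\leq Y_+$.
\end{corollary}
\begin{proof}
Take $\Sigma$ to be the complement of a disk in a genus two Heegaard surface for $S^3$. Apply Formula~\eqref{eq:closure} to the inequalities $q^{-1}\leq Y\leq p$ from Theorem~\ref{thm:sandwich}.
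\end{proof}

If a Seifert surface in a homology sphere has unimodular Seifert matrix then cutting the knot exterior along it gives a homology cylinder. So, Theorem~\ref{thm:sandwich} can also be phrased in terms of knots.

\begin{corollary}
Let $S$ be a Seifert surface of genus at least two for a knot in a homology sphere, with unimodular Seifert matrix. Then there is a sequence of $(-1)$-surgeries, on knots which are null-homologous in the complement of $S$, after which $\bdy S$ is a fibered knot with fiber $S$.
\end{corollary}

Finally, the restriction on the genus in Theorem~\ref{thm:sandwich} cannot be removed.

\begin{proposition}\label{prop:genus-one}
If $g=1$ then there is no mapping class $f$ with $P\leq f$.
\end{proposition}
\begin{proof}
Such an $f$ would act trivially on $H$. The Torelli group of a punctured torus is generated by the twist along the boundary, so $f=t_{\bdy\Sigma}^k$ for some $k\in\ZZ$. Embed $\Sigma$ in a Heegaard torus for $S^3$. Then $\bdy\Sigma$ is an unknot, so $S^3_f=S^3$. By Formula~\eqref{eq:closure}, $P\leq S^3$. This is impossible, because $d(P)=2$ and $d(S^3)=0$.
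\end{proof}

\end{document}
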